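\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title{Calabi--Yau manifolds with non-formal quantum cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Counting holomorphic spheres whose marked points lie on a circle refines the quantum product of a compact K\"ahler manifold to an A-infinity structure. Ruan and Tian asked whether this structure is formal, as the de Rham algebra is. We show that the answer is no for Calabi--Yau manifolds. In every sufficiently large dimension there is a simply connected projective Calabi--Yau manifold whose quantum A-infinity algebra, for every K\"ahler class, is not quasi-isomorphic to any commutative dg algebra.

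The obstruction is quadratic in four-point Gromov--Witten invariants. The result therefore holds for every chain-level refinement of genus zero Gromov--Witten theory.
\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

The genus zero Gromov--Witten invariants of a compact K\"ahler manifold \(X\) make its cohomology an algebra over the homology of the Deligne--Mumford operad \(\M\). A refinement to the chain level is a morphism of dg operads
\[
 C_*(\M)\rightarrow\mathcal{E}nd(A),
\]
where \(A\) is a complex computing the cohomology of \(X\). The curves whose marked points lie in order on a circle form a copy of Stasheff's operad inside \(\M\). Hence \(A\) is an \(A_\infty\) algebra, the \emph{quantum \(A_\infty\) algebra} of \(X\). Its higher operations give the quantum Massey products of Fukaya \cite{Fu} and of Ruan and Tian \cite{RT}; see also \cite{Se}.

The ordinary cochain algebra of \(X\) is formal \cite{DGMS}, and Ruan and Tian raised the question whether the quantum one is formal too. We answer this question in the Calabi--Yau case. Theorem \ref{main} gives projective Calabi--Yau manifolds whose quantum \(A_\infty\) algebra is not formal for any K\"ahler class. More strongly, it has no commutative model, so these manifolds have no quantum analogue of a Sullivan model. The proof has three steps.
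\begin{itemize}
 \item Configurations in a half-plane give a ring map from quantum cohomology to the Hochschild cohomology of \(A\). A reflection symmetry expresses part of this map through four-point invariants.
 \item Suppose that in low degrees quantum cohomology is generated by divisors subject to one relation \(f\). The ring map then yields an element of the Jacobian ring of \(f\) which must vanish if \(A\) has a commutative model.
 \item For certain determinantal Calabi--Yau manifolds the mirror theorem computes \(f\) and this element. A degeneration to a nodal surface shows that the element is nonzero.
\end{itemize}

The closest earlier work is that of Evans and Lekili \cite{EL}, who found non-formal examples among monotone toric manifolds. Their argument uses generation of the Fukaya category and the failure of semisimplicity at a special K\"ahler class. In characteristic zero those examples become semisimple, hence formal, at a generic class. We know of no earlier counterexample with \(c_1=0\).

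The half-plane spaces we use are Kontsevich's \cite{Ko}, and their subspaces of points on a horizontal line are taken from Alm \cite{Al}. Our ring map plays the role of the closed--open map for the diagonal. Products of Kodaira--Spencer classes under the closed--open map were used, for another purpose, by Perutz and Sheridan \cite{PS}. A related operadic fact is the theorem of Turchin and Willwacher \cite{TW} that the inclusion of little intervals into little disks is not formal.

We do not construct chain-level Gromov--Witten theory here; for that see \cite{HH}. Our theorem applies to every chain-level theory in the sense of Definition \ref{model}, however it is obtained. The examples have dimension at least \(50\), and we do not determine the least dimension in which formality fails.

\subsection*{Conventions and notation}
The field \(\K\) has characteristic zero. Complexes are cohomologically \(\mathbf{Z}\)-graded. An \(A_\infty\) algebra, not assumed unital, is given by a codifferential \(b\) on the tensor coalgebra \(T(A[1])\), with components \(m_k\), \(k\geq1\). It \emph{has a commutative model} if it is quasi-isomorphic, as an \(A_\infty\) algebra, to a graded commutative dg algebra. A formal algebra with graded commutative cohomology has a commutative model.

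The Hochschild complex \(C(A)=\prod_{k\geq0}\mathrm{Hom}(A[1]^{\otimes k},A)\) is, up to a shift, the space of coderivations of \(T(A[1])\) with differential \([b,\,\cdot\,]\). The \(k\)th factor \(\phi_k\) of a cochain \(\phi\) is its component of \emph{length} \(k\). The cup product is given by inserting two cochains into \(b\), and the cohomology ring is denoted \(HH(A)\). A quasi-isomorphism \(A'\to A\) induces maps
\begin{equation}\label{zigzag}
 C(A')\rightarrow C(A',A)\leftarrow C(A).
\end{equation}
These are filtered quasi-isomorphisms for the length filtration, and they identify the rings \(HH(A')\) and \(HH(A)\).

We write \(C_*\) for semialgebraic chains with rational coefficients \cite{HLTV}. This monoidal functor is weakly equivalent to singular chains, and a space has no nonzero chains above its dimension. The partial derivatives of a polynomial \(f\) are written \(f_i\) and \(f_{ij}\).

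\section{\textbf{Configuration space models for quantum cochains}}

In this section we collect the structure that an action of the Deligne--Mumford operad induces on the Hochschild complex.

\subsection{Chain models}
For \(k\geq2\) let \(\M(k)\) be the moduli space of stable genus zero curves with \(k\) inputs and one output. Let \(\M(1)\) be a point, the identity. If \(A\) is an algebra over \(C_*(\M)\), its cohomology carries a commutative product \(\star\), given by the point \(\M(2)\). It also carries a symmetric ternary operation \(\nu\) of degree \(-2\), given by the fundamental class of \(\M(3)\cong\PP^1\).

Let \(X\) be a smooth complex projective variety with \(c_1(X)=0\), and let \(\K\) be an algebra over its Novikov ring.

\begin{definition}\label{model}
A \textbf{chain model} for \(X\) over \(\K\) is a \(C_*(\M)\)-algebra \(A\) over \(\K\) with an isomorphism \(H(A)\cong H^*(X;\K)\) under which
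\[
 \int_X(a_1\star a_2)\,a_3=\sum_\beta\langle a_1,a_2,a_3\rangle_\beta\,Q^\beta,\qquad
 \int_X\nu(a_1,a_2,a_3)\,a_4=\sum_\beta\langle a_1,a_2,a_3,a_4\rangle_\beta\,Q^\beta .
\]
The brackets are the genus zero Gromov--Witten invariants.
\end{definition}

\begin{remark}\label{exist}
Quasi-isomorphic operads over \(\K\) have equivalent homotopy categories of algebras \cite{Hi}. So nothing changes if one uses singular or cubical chains, or actions up to coherent homotopy. Chain models always exist, since \(C_*(\M)\) is a formal operad \cite{GNPR}. We do not assume that they are unique.
\end{remark}

\subsection{Points on a line}
Let \(A\) be any \(C_*(\M)\)-algebra. Put the output at \(\infty\) and the inputs at real points \(t_1<\dots<t_k\). The closure of this locus in \(\M(k)\) is an associahedron, and its fundamental chain defines the operation \(m_k\). We always give \(A\) this \(A_\infty\) structure.

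Define an involution of \(T(A[1])\) by
\[
 r(w_1\otimes\dots\otimes w_k)=(-1)^k\epsilon\; w_k\otimes\dots\otimes w_1,
\]
where \(\epsilon\) is the Koszul sign. It reverses the coproduct, so conjugation by \(r\) preserves both coderivations and coalgebra maps. The next lemma says that \(A\) is an involutive \(A_\infty\) algebra, in the sense of \cite{Br}, with the identity as involution.

\begin{lemma}
We have \(rbr=b\).
\end{lemma}
\begin{proof}
The configurations \((t_1,\dots,t_k)\) and \((-t_1,\dots,-t_k)\) define the same point of \(\M(k)\). So the permutation that reverses the labels maps the associahedron to itself. It reverses the \(k-1\) normalized gaps \(t_{i+1}-t_i\), and therefore multiplies the fundamental chain by \((-1)^{(k-1)(k-2)/2}\). Passing from \(A\) to \(A[1]\) contributes the sign \((-1)^{k(k-1)/2}\) of the permutation. The product of these signs is \((-1)^{k-1}\), which cancels the sign \((-1)^{k+1}\) coming from the two factors \(r\).
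\end{proof}

It follows that \(\phi^\dagger:=-r\phi r\) is an involution of the complex \(C(A)\). It fixes components of length zero, and on even elements
\begin{equation}\label{dagger}
 (\phi-\phi^\dagger)_2(p,p')=\phi_2(p,p')+\phi_2(p',p).
\end{equation}

\subsection{Points in a half-plane}
Let \(\overline{C}_{l,k}\) be Kontsevich's compactified space of \(l\) points in the open upper half-plane and \(k\) increasing points on the real line, modulo real translations and positive dilations \cite{Ko}. Adding the output \(\infty\) and remembering only the underlying stable curve gives semialgebraic maps
\[
 \overline{C}_{l,k}\rightarrow\M(l+k).
\]
They carry insertion of configurations to gluing of curves, and they send the point \(\overline{C}_{1,0}\) to the identity. Chains on these spaces therefore act on \(A\).

\begin{proposition}\label{L}
There is a degree-preserving linear map \(L:H^{even}(A)\rightarrow HH(A)\) with the following properties.
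\begin{enumerate}
 \item The length zero component of \(L(a)\) represents \(a\).
 \item \(L(a\star a')=L(a)\cup L(a')\).
 \item The class \(L(a)-L(a)^\dagger\) has a representative with no components of length \(0\) or \(1\), whose component of length \(2\) induces \(\pm\nu(a,\cdot,\cdot)\) on even cohomology. The sign does not depend on \(a\).
\end{enumerate}
\end{proposition}
\begin{proof}
For a cocycle \(a\), let \(L(a)_k\) be the operation given by the fundamental chain of \(\overline{C}_{1,k}\), with \(a\) placed at the interior point. We use the usual orientations, as in \cite{Ko,Al}. Then \(L(a)_0=a\), which is (1). A codimension one face arises when consecutive real points collide, or when the interior point reaches the real line together with some consecutive real points. These faces give the insertions of \(b\) into \(L(a)\) and of \(L(a)\) into \(b\). Thus \(L\) is a chain map \(A\to C(A)\).

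Property (2) is the familiar compatibility with cup products \cite[\S8]{Ko}, which we derive with the spaces of \cite{Al}. Let \(F_k\subset\overline{C}_{2,k}\) be the closure of the locus where the two interior points have equal height, the first lying to the left of the second. These chains define a Hochschild cochain \(h(a,a')\). The codimension one faces of \(F_k\) are as follows.
\begin{itemize}
 \item Consecutive real points collide, or both interior points reach the real line in one cluster. These faces give the Hochschild differential of \(h(a,a')\).
 \item The two interior points collide away from the real line. This gives \(L(m_2(a,a'))\).
 \item The two interior points reach the real line in two different clusters, necessarily at the same time. This gives the insertion of \(L(a)\) and \(L(a')\) into \(b\), which is their cup product.
\end{itemize}
So \(h(a,a')\) is a homotopy between the two sides of (2).

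For (3), note that \(L(a)_0\) is fixed by \(\dagger\). Also \(L(a)_1=0\), because it is given by a one-dimensional chain on the point \(\M(2)\). For \(k=2\) put the real points at \(0\) and \(1\). The position \(z\) of the interior point is then a coordinate on \(\M(3)\), and \(L(a)_2\) is given, up to sign, by the upper hemisphere. Exchanging the two real points acts by \(z\mapsto1-z\). This map preserves orientation and takes the upper hemisphere to the lower one. By \eqref{dagger}, the length two component of \(L(a)-L(a)^\dagger\) is given, up to sign, by the fundamental cycle of \(\M(3)\).
\end{proof}

\section{\textbf{An obstruction to commutative models}}

Let \(S=\K[x_0,\dots,x_s]\) with \(s\geq2\). We call the polynomial degree \emph{weight} and place weight \(j\) in cohomological degree \(2j\). Fix a form \(f\in S\) of weight \(d\geq4\) whose partial derivatives are a regular sequence. Put
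\[
 P=S/(f),\qquad M=S/(f_0,\dots,f_s),\qquad \tau=(s+1)(d-2).
\]
By Euler's identity \(M\) is a quotient of \(P\). It vanishes in weights above \(\tau\), and \(\tau\geq d+1\). Let \(P^+\subset P\) be the ideal of positive weight, and let \(\overline{P}\) be its quotient by the elements of weight above \(\tau\). There are algebra maps \(P^+\to\overline{P}\to M\).

\subsection{Hochschild cocycles on a hypersurface ring}
We regard cochains on \(P^+\) as normalized cochains on \(P\).

\begin{lemma}\label{sym}
Every weight-preserving Hochschild cocycle \(\lambda:P^+\otimes P^+\to\overline{P}\) is symmetric.
\end{lemma}
\begin{proof}
The antisymmetrization \(\gamma\) of \(\lambda\) is a derivation in each variable. The elements \(\gamma_{jk}=\gamma(x_j,x_k)\) are quadratic forms. Applying \(\gamma(x_j,\cdot)\) to the relation \(f=0\) gives an identity in weight \(d+1\leq\tau\). Hence, in \(S\),
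\[
 \sum_k\gamma_{jk}f_k=\ell_jf=\frac{\ell_j}{d}\sum_kx_kf_k
\]
for some linear form \(\ell_j\). The \(f_k\) are a regular sequence of weight \(d-1>2\), so they have no syzygy with quadratic coefficients. Thus \(\gamma_{jk}=\ell_jx_k/d\). Since \(\gamma_{jj}=0\) we get \(\ell_j=0\), and so \(\gamma=0\).
\end{proof}

Hochschild cochains of \(P\) with values in \(M\) pair with Hochschild chains with coefficients in \(M\), by
\[
 \langle\phi,\;c\otimes p_1\otimes\dots\otimes p_k\rangle=c\,\phi(p_1,\dots,p_k)\in M.
\]
The coboundary \(\delta\) is adjoint to the boundary. The same holds with \(S\) in place of \(P\).

\begin{lemma}\label{cycle}
There are Hochschild cycles \(z\in M\otimes P^{\otimes2}\) and \(z'\in M\otimes P^{\otimes4}\) with the following properties.
\begin{enumerate}
 \item If a \(2\)-cochain \(\lambda\) on \(P\) pulls back to \(\delta\theta\) on \(S\), then \(\langle\lambda,z\rangle=\theta(f)\).
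 \item If \(\lambda\) and \(\lambda'\) are symmetric \(2\)-cochains, then \(\langle\lambda\cup\lambda',z'\rangle=2\langle\lambda,z\rangle\langle\lambda',z\rangle\).
\end{enumerate}
\end{lemma}
\begin{proof}
The class of \(1\otimes f\) in \(HH_1(S,M)=M\otimes_S\Omega^1_S\) is \(\sum f_i\,dx_i=0\). So \(1\otimes f\) is the boundary of some \(\tilde z\in M\otimes S^{\otimes2}\). Its image \(z\) in \(M\otimes P^{\otimes2}\) is a cycle, and \(\langle\lambda,z\rangle=\langle\delta\theta,\tilde z\rangle=\theta(f)\).

Let \(z'\) be the shuffle product of \(z\) with itself. It is a cycle because \(P\) and \(M\) are commutative. Of the six shuffles of \(p_1\otimes p_2\) with \(p_1'\otimes p_2'\), the two that do not interleave the factors give \(2\langle\lambda,z\rangle\langle\lambda',z\rangle\). The other four give multiples of
\[
 \bigl(\lambda(p_1,p_1')-\lambda(p_1',p_1)\bigr)\bigl(\lambda'(p_2,p_2')-\lambda'(p_2',p_2)\bigr)=0.\qedhere
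\]
\end{proof}

\subsection{Truncation}
For the rest of the section let \(A\) be a \(C_*(\M)\)-algebra whose cohomology \(H\) is unital. Assume given a map of graded algebras
\begin{equation}\label{hyp}
 P\rightarrow(H,\star)\quad\text{that is bijective in all degrees }\leq2\tau .
\end{equation}
Then \(H^{\geq2}/H^{>2\tau}=\overline{P}\), and \(M\) is a quotient of \(H\).

\begin{lemma}\label{trunc}
Suppose that \(A\) has a commutative model. Give \(\overline{P}\) the \(A_\infty\) structure consisting of its product alone. Then there is a map \(L:P^+\to HH(\overline{P})\) with the three properties of Proposition \ref{L}, where \(\nu(a,\cdot,\cdot)\) now denotes the induced operation on \(\overline{P}\).
\end{lemma}
\begin{proof}
Transfer the \(A_\infty\) structure of \(A\) to \(H\) by the usual sums over planar trees. These sums are invariant under reflection of trees. So the transferred codifferential and the quasi-isomorphism \(H\to A\) commute with \(r\), and the maps \eqref{zigzag} commute with \(\dagger\). Since they are filtered quasi-isomorphisms, Proposition \ref{L} holds for the minimal algebra \(H\).

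Consider a map \(H^{\otimes k}\to H\) of degree at least \(1-k\), with \(k\geq1\). On arguments of degree at least \(2\), its value has degree at least that of each argument. It therefore induces a map \(\overline{P}^{\otimes k}\to\overline{P}\). This applies to the operations \(m_k\) and to components of \(A_\infty\) morphisms. Since \(H^1=0\), it also applies to Hochschild cochains of degree at least \(1\). We obtain a codifferential \(\bar b\) on \(T(\overline{P}[1])\) that commutes with \(r\), and a map \(P^+\to HH(\overline{P},\bar b)\) with the three properties.

Now let \(B\) be a commutative model of \(A\). Choose cocycles in \(B\) representing the \(x_i\), and a primitive for the value of \(f\) on them. This defines a map to \(B\) from the positive degree part of the Koszul dg algebra \((S[\eta],\,d\eta=f)\), and that part is quasi-isomorphic to \(P^+\). So there is an \(A_\infty\) morphism \(P^+\to H\) with linear part \eqref{hyp}. Truncating and inverting it gives an \(A_\infty\) isomorphism
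\[
 \Phi:(\overline{P},\bar b)\rightarrow\overline{P},\qquad\Phi_1=\mathrm{id}.
\]

We make \(\Phi\) commute with \(r\). The map \(\sigma=r\Phi r\Phi^{-1}\) is an \(A_\infty\) automorphism of \(\overline{P}\), and \(r\sigma r=\sigma^{-1}\). Since \(\sigma-1\) lowers tensor length, \(\sigma^{1/2}=\exp(\frac12\log\sigma)\) is defined and is again an \(A_\infty\) automorphism. Then \(\Psi=\sigma^{1/2}\Phi\) satisfies
\[
 r\Psi r=\sigma^{-1/2}\,r\Phi r=\sigma^{-1/2}\sigma\Phi=\Psi .
\]
Conjugation by \(\Psi\) commutes with \(\dagger\) and respects the cup product on cohomology. It also preserves the length filtration and the shortest nonzero component of each cochain. So it carries the three properties over to \(HH(\overline{P})\).
\end{proof}

\subsection{The obstruction}

\begin{theorem}\label{obs}
Let \(A\) satisfy \eqref{hyp}. Let \(\theta_0,\dots,\theta_s:S\to H\) be linear maps with \(\theta_i(1)=0\) and
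\begin{equation}\label{theta}
 \nu(x_i,p,p')=p\star\theta_i(p')-\theta_i(pp')+\theta_i(p)\star p'
\end{equation}
for all \(p,p'\in S\) of positive weight. If \(A\) has a commutative model, then
\[
 \sum_{i,j}f_{ij}\,\theta_i(f)\,\theta_j(f)=0\quad\text{in }M.
\]
\end{theorem}
\begin{proof}
Take \(L\) as in Lemma \ref{trunc}. The differential of \(C(\overline{P})\) raises length by exactly one, so the components of a cocycle are cocycles and those of a coboundary are coboundaries. As \(\overline{P}\) is even, a cochain of even degree has no components of odd length. Thus \(L(x_i)\) is represented by
\[
 x_i+\lambda_i+\mu_i+\cdots,
\]
with \(\lambda_i\) of length \(2\) and \(\mu_i\) of length \(4\). The cocycle \(\lambda_i\) preserves weight, so it is symmetric by Lemma \ref{sym}. By property (3) and \eqref{dagger}, \(2\lambda_i\) is cohomologous to \(\pm\nu(x_i,\cdot,\cdot)\).

Regard all these cochains as cochains on \(P\) with values in \(M\). Equation \eqref{theta} and Lemma \ref{cycle}(1) give
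\[
 \langle\lambda_i,z\rangle=\pm\tfrac12\theta_i(f),
\]
with the same sign for all \(i\). Since \(L\) is multiplicative and \(f=0\) in \(P\), substituting the above representatives into \(f\) gives a coboundary. Pair its length four component with \(z'\). In each monomial of \(f\), either one factor contributes \(\mu_i\) or two factors contribute \(\lambda_i\) and \(\lambda_j\). Lemma \ref{cycle}(2) therefore gives
\[
 0=\sum_if_i\,\langle\mu_i,z'\rangle+\sum_{i,j}f_{ij}\,\langle\lambda_i,z\rangle\langle\lambda_j,z\rangle .
\]
The first sum vanishes because \(f_i=0\) in \(M\).
\end{proof}

\section{\textbf{Non-formality for Calabi--Yau manifolds}}

We now apply Theorem \ref{obs} with four variables and \(d=6\), so that \(\tau=16\).

\subsection{The manifolds}
Choose integers \(a_{ik}\geq0\) and \(b_{ik}\geq3\) for \(1\leq i\leq6\) and \(1\leq k\leq3\), with \(a_{1k}=0\). Put
\begin{equation}\label{forms}
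 u_i=x_0-\sum_{k=1}^3a_{ik}x_k,\qquad v_i=x_0+\sum_{k=1}^3b_{ik}x_k,\qquad U=\prod_{i=1}^6u_i,\qquad V=\prod_{i=1}^6v_i .
\end{equation}
Define \(N_k\geq17\) by \(N_k+1=\sum_i(a_{ik}+b_{ik})\). Let \(Y\) be the bundle of lines in
\[
 \bigoplus_{i=1}^6\mathcal{O}(-a_{i1},-a_{i2},-a_{i3})\quad\text{over}\quad\PP^{N_1}\times\PP^{N_2}\times\PP^{N_3}.
\]
It is a smooth projective toric variety. Write \(x_0=c_1(\mathcal{O}_Y(1))\), and write \(x_1,x_2,x_3\) for the hyperplane classes of the base. These four classes generate the nef cone. The toric divisors have classes \(u_1,\dots,u_6\) and \(x_1,x_2,x_3\), with \(x_k\) occurring \(N_k+1\) times. Hence
\[
 H^*(Y;\Q)=\Q[x_0,\dots,x_3]/(U,\,x_1^{N_1+1},x_2^{N_2+1},x_3^{N_3+1}),\qquad c_1(Y)=v_1+\dots+v_6 .
\]

The classes \(v_i\) are very ample. Let \(X\subset Y\) be the intersection of six general divisors in these classes. It is smooth, it has trivial canonical bundle, and its dimension is
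\[
 n=\sum_{i,k}(a_{ik}+b_{ik})-4\geq50 .
\]
By the Lefschetz theorem \(X\) is simply connected and \(H^j(X)=H^j(Y)\) for \(j<n\). In particular \(h^{j,0}(X)=0\) for \(0<j<n\).

A curve in \(X\) has degrees \(\beta_k=x_k\cdot\beta\geq0\), so we may take the Novikov ring to be
\[
 \Lambda=\Q[[Q_0,Q_1,Q_2,Q_3]] .
\]
Each of the four coordinate rays contains the class of a curve in \(X\). For \(k\geq1\), intersect \(X\) with a copy of \(\PP^{N_k}\) in the section of \(Y\) given by the first summand, on which \(x_0\) vanishes. For \(k=0\), note that the fibres of \(X\) over the base are the projectivized kernels of a \(6\times6\) matrix of sections. The twelve entries of two columns have a common zero on \(\PP^{N_1}\), and the fibre over that point contains a line.

Every K\"ahler class \(\omega\) on \(X\) is therefore positive on the four rays. So \(Q^\beta\mapsto T^{\omega\cdot\beta}\) defines a map from \(\Lambda\) to the usual Novikov field of series in real powers of \(T\). We denote this \(\Lambda\)-algebra by \(\K_\omega\).

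\subsection{Quantum cohomology in low degrees}
For \(a=\sum c_kx_k\in H^2(X;\Lambda)\) let \(\partial_a=\sum c_kQ_k\,\partial/\partial Q_k\). It acts on the coefficients of \(H^*(X;\Lambda)\). The divisor axiom says that
\begin{equation}\label{divisor}
 \nu(a,y,y')=\partial_a(y\star y')-(\partial_ay)\star y'-y\star(\partial_ay').
\end{equation}

We use two standard results. First, there is an invertible operator \(\mathbf{S}\) on \(H^*(X)\), with coefficients in \(\Lambda[\log Q][\hbar^{-1}]\), such that
\begin{equation}\label{qde}
 \hbar\,\partial_a(\mathbf{S}y)=\mathbf{S}(\hbar\,\partial_ay+a\star y),
\end{equation}
and \(\mathbf{S}1\) is the small \(J\)-function of \(X\) \cite[Ch.~10]{CK}. Second, for a divisor class \(w\) put
\[
 [w]_\beta=\frac{\prod_{j\leq w\cdot\beta}(w+j\hbar)}{\prod_{j\leq0}(w+j\hbar)},
\]
and define
\[
 I=e^{\sum_kx_k\log q_k/\hbar}\sum_{\beta\in\mathbf{Z}_{\geq0}^4}q^\beta\,
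 \frac{\prod_{i=1}^6[v_i]_\beta}{\prod_{i=1}^6[u_i]_\beta\;\prod_{k=1}^3[x_k]_\beta^{N_k+1}} .
\]
Givental's mirror theorem \cite{Gi}, in its form with values in \(H^*(X)\) \cite{Ir}, states the following. There are a change of variables \(Q_k=q_k(1+O(q))\) and a series \(I_0=1+O(q)\), both with rational coefficients, such that
\begin{equation}\label{mirror}
 I=I_0\,\mathbf{S}1 .
\end{equation}

Thus \(\Lambda=\Q[[q_0,\dots,q_3]]\). Put \(D_k=q_k\,\partial/\partial q_k\). Then \(D_k=\partial_{\tilde x_k}\), where
\[
 \tilde x_k=\sum_lD_k(\log Q_l)\,x_l=x_k+O(q).
\]
For \(p\in\Lambda[x_0,\dots,x_3]\) let \(p(\tilde x)\) denote its value on the \(\tilde x_k\), computed with the quantum product.

\begin{lemma}\label{ring}
Let \(f=U-q_0V\). Then \(f(\tilde x)=0\), and the resulting map
\[
 \Lambda[x_0,\dots,x_3]/(f)\rightarrow(H^*(X;\Lambda),\star)
\]
is bijective in degrees \(\leq32\).
\end{lemma}
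\begin{proof}
For a linear form \(w\), the operator \(w(\hbar D)\) multiplies the \(\beta\)th term of \(I\) by \(w+(w\cdot\beta)\hbar\). We claim that
\[
 \prod_iu_i(\hbar D)\,I=q_0\prod_i\bigl(v_i(\hbar D)+\hbar\bigr)\,I .
\]
Raising \(\beta_0\) by one raises each \(u_i\cdot\beta\) and each \(v_i\cdot\beta\) by one. This proves the equality for the terms with \(\beta_0\geq1\). If \(\beta_0=0\), then all \(u_i\cdot\beta\leq0\). The term on the left is then divisible by \(U\), which is zero in \(H^*(X)\). This proves the claim.

By \eqref{qde} and \eqref{mirror}, the same equation holds with \(I\) replaced by \(I_0\) and \(\hbar D_k\) replaced by \(\hbar D_k+\tilde x_k\star\). It is now polynomial in \(\hbar\). Setting \(\hbar=0\) gives \(I_0\,f(\tilde x)=0\), so \(f(\tilde x)=0\).

In each degree both sides of the map are free \(\Lambda\)-modules of finite rank, since the coefficient of \(x_0^6\) in \(f\) is a unit. Modulo the maximal ideal of \(\Lambda\) the map becomes \(\Q[x]/(U)\to H^*(X;\Q)\). This is bijective in degrees \(\leq32\), because \(N_k\geq17\) and \(n>32\). Nakayama's lemma completes the proof.
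\end{proof}

\begin{lemma}\label{ks}
There are \(\Lambda\)-linear maps \(\theta_k:\Lambda[x_0,\dots,x_3]\to H^*(X;\Lambda)\), vanishing on \(1\), that satisfy \eqref{theta} for the map of Lemma \ref{ring}. They can be chosen with
\[
 \theta_0(f)=-q_0V(\tilde x),\qquad\theta_1(f)=\theta_2(f)=\theta_3(f)=0 .
\]
\end{lemma}
\begin{proof}
Let \(D_kp\) be obtained by differentiating the coefficients of \(p\), and put
\[
 \theta_k(p)=(D_kp)(\tilde x)-D_k\bigl(p(\tilde x)\bigr).
\]
This is \(\Lambda\)-linear, since derivatives of scalars cancel between the two terms. The first term obeys the Leibniz rule, so \eqref{theta} follows from \eqref{divisor} with \(a=\tilde x_k\). Finally \(\theta_k(f)=(D_kf)(\tilde x)\), because \(f(\tilde x)=0\).
\end{proof}

\subsection{The main theorem}
The obstruction of Theorem \ref{obs} is therefore \(q_0^2V^2f_{00}\). We prove in the appendix that it is nonzero for general \(a\) and \(b\). This gives the following result.

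\begin{theorem}[Main Theorem]\label{main}
For every sufficiently large \(n\) there is a simply connected smooth projective \(n\)-fold \(X\), with trivial canonical bundle and with \(h^{j,0}=0\) for \(0<j<n\), that has the following property. Let \(\K\) be the Novikov field \(\K_\omega\) of any K\"ahler class on \(X\), or the fraction field of \(\Lambda\). Then no chain model for \(X\) over \(\K\) is quasi-isomorphic, as an \(A_\infty\) algebra, to a commutative dg algebra. In particular the quantum \(A_\infty\) algebra of \(X\) is not formal.
\end{theorem}
\begin{proof}
Let \(\Delta(a,b,q)\) be the polynomial of Proposition \ref{pencil}, and let \(\Delta_0(a,b)\) be one of its nonzero coefficients as a polynomial in \(q\). For all but finitely many \(n\), the restriction of \(\Delta_0\) to the hyperplane \(\sum(a_{ik}+b_{ik})=n+4\) is nonzero. For large \(n\), the integer points of this hyperplane with \(a_{ik}\geq0\) and \(b_{ik}\geq3\) contain a grid of side greater than \(\deg\Delta_0\). So \(\Delta_0\neq0\) at one of them. Let \(X\) be the corresponding manifold.

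The element \(q_0\in\K\) is transcendental over \(\Q\). For \(\K_\omega\) this holds because \(q_0\) is nonzero and has positive valuation. Hence \(\Delta(a,b,q_0)\neq0\). So the partial derivatives of \(f=U-q_0V\) are a regular sequence, and \(V^2f_{00}\neq0\) in \(M\).

Let \(A\) be a chain model for \(X\). Extending scalars to \(\K\) in Lemmas \ref{ring} and \ref{ks} shows that \(A\) satisfies the hypotheses of Theorem \ref{obs}, and that
\[
 \sum_{i,j}f_{ij}\,\theta_i(f)\,\theta_j(f)=q_0^2V^2f_{00}\neq0\quad\text{in }M .
\]
Therefore \(A\) has no commutative model.
\end{proof}

\begin{corollary}
The morphism of dg operads \(\mathcal{A}ss_\infty\to C_*(\M)\) given by the associahedra does not factor, up to homotopy, through the commutative operad. In particular this morphism is not formal, although its source and target are.
\end{corollary}
\begin{proof}
A factorization would give every \(C_*(\M)\)-algebra a commutative model, contrary to Theorem \ref{main} and Remark \ref{exist}. The induced morphism on homology does factor through the commutative operad.
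\end{proof}

\appendix

\section{\textbf{A pencil of sextic surfaces}}

\subsection{Nonvanishing of the obstruction}
Here the coefficients \(a_{ik}\) and \(b_{ik}\) in \eqref{forms} are variables, still with \(a_{1k}=0\). We write \(S_j\) for the forms of weight \(j\) in \(x_0,\dots,x_3\).

\begin{proposition}\label{pencil}
There is a nonzero polynomial \(\Delta(a,b,q)\) with rational coefficients such that the following holds over any field of characteristic zero. If \(\Delta(a,b,q)\neq0\), then the partial derivatives of \(f=U-qV\) are a regular sequence, and \(V^2f_{00}\) does not lie in the ideal \(J\) that they generate.
\end{proposition}
\begin{proof}
The first condition is Zariski open. Where it holds, \(J_{16}\) is a hyperplane in \(S_{16}\), and the second condition says that \(J_{16}\) and \(V^2f_{00}\) span \(S_{16}\). So the two conditions define an open set over \(\Q\), and it is enough to find one complex point of it.

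For this we may use any twelve linear forms \(u_i,v_i\) on \(\C^4\), and replace \(f_{00}\) by \(\partial_e^2f\) for any vector \(e\) on which none of them vanishes. Indeed, rescale the forms so that they take the value \(1\) on \(e\), adjusting \(q\) accordingly. Then take \(x_0=u_1\), and take \(x_1,x_2,x_3\) vanishing on \(e\).

\emph{Step 1: the general member is smooth.} Suppose that any four of the twelve forms are linearly independent, and let \(q\neq0\). A point of the surface \(f=0\) that lies on one of the twelve planes satisfies \(U=V=0\). At most three planes pass through it, so at least one of \(dU\) and \(dV\) is nonzero there. If both are nonzero they are independent. Hence \(df\neq0\) at such a point. All singular points thus lie off the planes, and by Bertini's theorem the surface is smooth for general \(q\).

\emph{Step 2: a member with one node.} Choose \(u_2,\dots,u_6,v_1,\dots,v_6\) with any four independent. Put \(W=u_2\cdots u_6\)\ and \(\psi=V/W\). The function \(\psi\) is homogeneous of degree one, so its differential defines a map
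\[
 G=d\psi:\Omega\rightarrow(\C^4)^*,\qquad\Omega=\{VW\neq0\}\subset\PP^3 .
\]
Let \(\epsilon_w=1\) for the forms \(w=v_i\) and \(\epsilon_w=-1\) for \(w=u_2,\dots,u_6\). By the Cauchy--Binet formula, the Hessian determinant of \(\log\psi\) is
\[
 \sum_{E}\det(E)^2\prod_{w\in E}\epsilon_w\,w^{-2},
\]
the sum running over sets \(E\) of four of the eleven forms. Multiply by \((v_1v_2v_3)^2\) and evaluate at a nonzero vector \(y\) killed by \(v_1,v_2,v_3\). We have \(\det(v_1,v_2,v_3,w)=c\,w(y)\) for a constant \(c\neq0\), so the value is \(c^2(3-5)\neq0\). Thus \(d\log\psi\) is dominant, and so is the composite of \(G\) with the projection to the dual \(\PP^3\). In particular the closure \(Z\) of \(G(\Omega)\) is a hypersurface.

Let \(u_1\) be a general point of \(Z\). By dominance, any four of the twelve forms are independent. Moreover \(Z\) is smooth at \(u_1\), and \(G:\Omega\to Z\) is \'etale at every point \(p\) above \(u_1\). Euler's identity shows that the image of \(dG_p\) annihilates \(p\). So \(T_{u_1}Z=p^\perp\), which determines \(p\). The fibre \(G^{-1}(u_1)\) is therefore a single reduced point \(p\).

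Take \(q=1\), so that \(f=W(u_1-\psi)\). By Step 1 the scheme defined by \(J\) lies in \(\Omega\), and by Euler's identity it equals \(G^{-1}(u_1)=\{p\}\). We have \(V(p)\neq0\), and the Hessian of \(f\) at \(p\) has rank three. Choose \(e\) off the twelve planes with \(\partial_e^2f(p)\neq0\). Then \(V^2\partial_e^2f\) does not vanish at \(p\), so it is not in \(J\).

\emph{Step 3: for this member, \(J_{16}\) is a hyperplane.} This is a special case of a known formula for nodal hypersurfaces \cite{Di}, and we give a direct proof. Let \(g_1,\dots,g_4\) be general linear combinations of the partial derivatives. Their base scheme is the reduced point \(p\). So by Bertini's theorem \(g_1,g_2,g_3\) cut out a reduced set \(\Gamma\) of \(125\) points, and \(g_4\) vanishes on \(\Gamma\) only at \(p\).

The ring \(R=S/(g_1,g_2,g_3)\) has Hilbert series \((1+t+\dots+t^4)^3/(1-t)\). Hence \(\dim R_{11}=124\) and \(\dim R_{16}=125\). A form of weight \(11\) killed by \(g_4\) in \(R\) vanishes on \(\Gamma-\{p\}\). By the Cayley--Bacharach theorem \cite{EGH}, a form of weight \(5+5+5-4=11\) that vanishes at all points of \(\Gamma\) but one vanishes on all of \(\Gamma\), and so is zero in \(R\). Thus multiplication by \(g_4\) is injective from \(R_{11}\) to \(R_{16}\). Its cokernel \(S_{16}/J_{16}\) has dimension one.

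\emph{Step 4: conclusion.} By Steps 2 and 3, \(J_{16}\) and \(V^2\partial_e^2f\) span \(S_{16}\) when \(q=1\). They therefore span it for general \(q\). By Step 1 the partial derivatives are a regular sequence for general \(q\). Such a \(q\) gives the required point.
\end{proof}

\end{document}
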